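\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inte}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Logarithmic Minkowski inequalities for faces]
{Logarithmic Minkowski inequalities for the faces of a polytope}
\author{Claude}
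\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp logarithmic Minkowski inequality for the $k$-dimensional faces of an arbitrary polytope, for every $k$. It requires neither symmetry nor a choice of origin, and it implies that mixed volumes are log-convex in the volumes of faces. The analytic input is the centered logarithmic Minkowski inequality. We also show that the nontrivial centro-affine eigenvalues of a polytope are the eigenvalues of a symmetric matrix that depends affinely on the origin. In particular, the spectral gap is a concave function of the origin.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work in $\R^n$ with $n\geq2$. We write $\abs{A}_k$ for the $k$-dimensional Hausdorff measure of $A$, and omit the subscript when the dimension is clear. For a convex body $K$, the symbols $h_K$, $S_K$, and $c(K)$ denote its support function, surface-area measure, and centroid. Its face with outer normal $u$ is $K^u$, and $\MV$ denotes mixed volume. The cone-volume probability measure about the centroid is
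\[
  d\mu_K=\frac{h_{K-c(K)}}{n\abs{K}}\,dS_K .
\]
We call two convex bodies $R$ and $P$ \emph{related} if
\[
  R=R_1+\cdots+R_m,\qquad P=a_1R_1+\cdots+a_mR_m+z,
\]
where the compact convex sets $R_\alpha$ lie in complementary linear subspaces, $a_\alpha>0$, and $z\in\R^n$.

B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ12} conjectured the logarithmic Brunn--Minkowski and Minkowski inequalities for origin-symmetric bodies and proved them in the plane. Kolesnikov and Milman \cite{KM22} and Milman \cite{Mil25} recast the problem as a lower bound for the first even eigenvalue of the centro-affine Laplacian. Hu and Ivaki \cite{HI26} developed this spectral theory on the facet graph of a polytope and estimated the eigenvalue at its local minimizers.

The conjecture was then proved by OpenAI \cite{OAI26}. Liu, Sun, and Xiong \cite{LSX26} extended the inequality to bodies with centroid at the origin and determined its equality cases. See also the subsequent proof of Dar's conjecture \cite{LLSY26}.

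Two features still separate this theory from the classical one. First, the logarithmic inequalities depend on the position of the origin. Second, they concern volume alone: the logarithmic Brunn--Minkowski inequality fails for the other intrinsic volumes, already for boxes; see \cite{BCPR23} and Remark~\ref{rem:boxes}. We show that both restrictions disappear when support numbers are replaced by volumes of faces.

Let $R$ be a full-dimensional polytope. Choose a random flag of faces
\[
  R=F_n\supset F_{n-1}\supset\cdots\supset F_1,\qquad \dim F_k=k,
\]
as follows. Given $F_k$, each of its facets is selected with probability proportional to the volume of the pyramid over that facet with apex $c(F_k)$. Let $u_k$ be the outer unit normal of $F_{k-1}$ within the linear space parallel to $F_k$. For a convex body $P$, follow the same normals, and set
\[
  P_n=P,\qquad P_{k-1}=(P_k)^{u_k},\qquad w_k=\frac{\abs{P_k}_k}{\abs{F_k}_k}.
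\]
The normalized geometric and arithmetic means of these ratios are
\[
  G_k=\exp\Bigl(\frac1k\,\E\log w_k\Bigr),\qquad A_k=(\E w_k)^{1/k},
\]
with $\log0=-\infty$. Thus $G_n=A_n=(\abs{P}/\abs{R})^{1/n}$.

\begin{theorem}\label{thm:main}
For every full-dimensional polytope $R$ and every convex body $P$ in $\R^n$,
\[
  G_1\leq G_2\leq\cdots\leq G_n .
\]
For each $k<n$, the equality $G_k=G_n$ holds if and only if $R$ and $P$ are related.
\end{theorem}

If $P$ has the same normal fan as $R$, then $\E w_k=\MV(P[k],R[n-k])/\abs{R}$ by Lemma~\ref{lem:arithmetic}. In this case Theorem~\ref{thm:main} continues the Alexandrov--Fenchel chain past the volume:
\[
  G_1\leq\cdots\leq G_{n-1}\leq G_n=A_n\leq A_{n-1}\leq\cdots\leq A_1 .
\]

For polytopes with a common normal fan, we write $F(P)$ for the face of $P$ corresponding to a face $F$. The next theorem allows arbitrary reference bodies, and hence covers all intrinsic volumes.

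\begin{theorem}\label{thm:mixed}
Let $P,Q,R$ be full-dimensional polytopes with the same normal fan, let $0<t<1$, and let $1\leq k\leq j\leq n$. Suppose that
\begin{equation}\label{eq:face-hypothesis}
  \abs{F(R)}_k\leq\abs{F(P)}_k^{1-t}\abs{F(Q)}_k^{t}
  \quad\text{for every $k$-face $F$}.
\end{equation}
Then every list $\mathcal C=(C_{j+1},\ldots,C_n)$ of convex bodies satisfies
\[
  \MV(R[j],\mathcal C)\leq\MV(P[j],\mathcal C)^{1-t}\,\MV(Q[j],\mathcal C)^{t}.
\]
\end{theorem}

For $k=n-1$ and $j=n$, no polyhedral assumption is needed. Corollary~\ref{cor:KS} gives a logarithmic counterpart of the Kneser--S\"uss inequality for all convex bodies.

We next turn to the spectrum. Let $R$ have facets $R^{u_i}$ and areas $a_i=\abs{R^{u_i}}$, indexed by a set $J$ with $N$ elements. For $o\in R$, put $h_i(o)=h_R(u_i)-\ip{o}{u_i}$. Following \cite{HI26}, an interior point $o$ determines the masses and conductances
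\[
  m_i=h_i(o)a_i,\qquad
  c_{ij}=\frac{h_i(o)h_j(o)\abs{R^{u_i}\cap R^{u_j}}_{n-2}}{\sin\theta_{ij}}.
\]
Here $\theta_{ij}$ is the angle between the normals of adjacent facets, and $c_{ij}=0$ for all other pairs. The weighted graph Laplacian
\[
  (\Delta_of)_i=\frac1{m_i}\sum_{j\neq i}c_{ij}(f_i-f_j)
\]
has the simple eigenvalue $0$ and the $n$-fold eigenvalue $n-1$. We write its remaining eigenvalues as
\[
  n-1+\gamma_r(o),\qquad 0<\gamma_1(o)\leq\cdots\leq\gamma_{N-n-1}(o).
\]

\begin{theorem}\label{thm:spectrum}
Let $R$ be a full-dimensional polytope other than a simplex. The numbers $\gamma_r(o)$ are the eigenvalues of a symmetric matrix that depends affinely on $o$. Consequently, each sum $\gamma_1+\cdots+\gamma_r$ is concave on $\inte R$. Moreover,
\[
  \gamma_1(o)\geq1-\|o-c(R)\|_{R-c(R)}\qquad(o\in\inte R),
\]
where $\|\cdot\|_K$ is the Minkowski functional of $K$.
\end{theorem}

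There is also a global counterpart. The origins for which the logarithmic Minkowski inequality at $R$ holds, after translating the second body, form a convex set; see Theorem~\ref{thm:origins}. This set contains the centroid. In the plane it also contains the midpoint of every segment joining the two vertices exposed by a pair of opposite directions.

Let us outline the proofs. Jensen's inequality converts the centered logarithmic Minkowski inequality into an inequality between surface-area measures, which is invariant under translations of both bodies. Since it needs no symmetry, it can be applied inside every face of $R$, even though faces of symmetric polytopes are usually not symmetric. Iteration along the random flag gives Theorem~\ref{thm:main}. Mixed volumes are nonnegative combinations of face volumes, so H\"older's inequality then gives Theorem~\ref{thm:mixed}. Finally, in terms of facet areas, the origin enters only through the weights $h_i(o)a_i$, which are affine in $o$. This is the source of both convexity statements.

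For smooth origin-symmetric bodies, the inequality between surface-area measures is the curvature-entropy inequality of Ma, Zeng, and Wang \cite{MZW23}, who established it in the plane. Optimizing a logarithmic integral over translations is familiar from the entropy of the Gauss curvature flow \cite{GN17}. Xi and Leng \cite{XL16} obtained nonsymmetric planar inequalities by positioning the two bodies jointly. For $k=1$, Theorem~\ref{thm:mixed} can also be derived from mixed-subdivision formulas such as Betke's \cite{Bet92}. Our spectral arguments use the description of the volume Hessian in \cite{Izm10,HI26}.

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:mixed} and the lower bound in Theorem~\ref{thm:spectrum} are deduced from \cite{LSX26} by elementary arguments. They do not give a new proof of that theorem, and their facet case is a dual form of it. The additions are the intermediate dimensions, the mixed volumes, and the dependence on the origin. The concavity in Theorem~\ref{thm:spectrum} and the convexity in Theorem~\ref{thm:origins} do not use \cite{LSX26}. We have not obtained a corresponding spectral gap for the Hodge--Riemann forms of degree two and higher.
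\end{remark}

\section{Face volumes and the flag measure}

In this section, we express mixed volumes through the volumes of faces. We first identify the arithmetic means $A_k$ and then allow arbitrary reference polytopes.

For polytopes $K_1,\ldots,K_m$ in an $m$-dimensional Euclidean space, we use the recursion
\begin{equation}\label{eq:recursion}
  \MV(K_1,\ldots,K_m)=\frac1m\sum_{\abs{u}=1}h_{K_m}(u)\,\MV(K_1^u,\ldots,K_{m-1}^u).
\end{equation}
The mixed volumes on the right are taken in $u^\perp$. Only the finitely many $u$ for which $(K_1+\cdots+K_{m-1})^u$ has dimension $m-1$ contribute. We also use the fact that corresponding faces of polytopes with a common normal fan again have a common normal fan. See \cite[Secs. 2.4 and 5.1]{Sch14}.

\begin{lemma}\label{lem:arithmetic}
If $P$ and $R$ have the same normal fan, then
\[
  \E w_k=\frac{\MV(P[k],R[n-k])}{\abs{R}}\qquad(1\leq k\leq n).
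\]
\end{lemma}

\begin{proof}
We use induction on $n-k$. The case $k=n$ is the definition of $w_n$. For $k<n$, apply \eqref{eq:recursion} with last argument $R-c(R)$:
\[
  \frac{\MV(P[k],R[n-k])}{\abs{R}}
  =\sum_{i\in J}\mu_R(\{u_i\})\,
  \frac{\MV(P^{u_i}[k],R^{u_i}[n-1-k])}{\abs{R^{u_i}}}.
\]
The weight $\mu_R(\{u_i\})$ is the probability that $F_{n-1}=R^{u_i}$. By the induction hypothesis, the quotient is the conditional expectation of $w_k$ given this event.
\end{proof}

\begin{lemma}\label{lem:positive}
In an $m$-dimensional Euclidean space, fix polytopes $C_{j+1},\ldots,C_m$, where $1\leq j\leq m$. Fix also a family of polytopes with a common normal fan; they need not be full dimensional. There are numbers $\kappa_F\geq0$, indexed by the $j$-faces, such that every member $P$ of the family satisfies
\[
  \MV(P[j],C_{j+1},\ldots,C_m)=\sum_F\kappa_F\abs{F(P)}_j .
\]
\end{lemma}

\begin{proof}
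If $m=j$, the left side is $\abs{P}_j$, which vanishes when $P$ has no $j$-face. For $m>j$, translate $C_m$ so that it contains the origin, and apply \eqref{eq:recursion}. The relevant directions $u$ are determined by the normal fan of $P+C_{j+1}+\cdots+C_{m-1}$, so they are the same for all members of the family. Their coefficients $h_{C_m}(u)$ are nonnegative. Induction on $m-j$ applies to the faces $P^u$, whose $j$-faces are faces of $P$.
\end{proof}

\section{The inequality for surface-area measures}

In this section, we pass from support functions to surface-area measures. We start from the following result of Liu, Sun, and Xiong.

\begin{theorem}[{\cite[Thms. 1.2 and 1.3]{LSX26}}]\label{thm:LSX}
Let $R$ and $P$ be convex bodies in $\R^n$ with $c(R)=c(P)=0$. Then
\[
  \int_{\Sn}\log\frac{h_P}{h_R}\,d\mu_R\geq\frac1n\log\frac{\abs{P}}{\abs{R}}.
\]
Equality holds if and only if $R$ and $P$ are related, and this happens if and only if $\mu_R=\mu_P$.
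\end{theorem}

\begin{proposition}\label{prop:dual}
Let $R$ and $P$ be arbitrary convex bodies, and let $w$ be the density of the absolutely continuous part of $S_P$ with respect to $S_R$. Then
\begin{equation}\label{eq:dual}
  \int_{\Sn}\log w\,d\mu_R\leq\frac{n-1}{n}\log\frac{\abs{P}}{\abs{R}}.
\end{equation}
Equality holds if and only if $R$ and $P$ are related.
\end{proposition}

\begin{proof}
Both sides are unchanged by translations of either body, so we may assume that $c(R)=c(P)=0$. Since $h_P>0$,
\[
  \int w\,\frac{h_P}{h_R}\,d\mu_R
  =\frac1{n\abs{R}}\int h_P\,w\,dS_R
  \leq\frac1{n\abs{R}}\int h_P\,dS_P=\frac{\abs{P}}{\abs{R}}.
\]
In particular, the integral in \eqref{eq:dual} is well defined in $[-\infty,\infty)$. Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
  \int\log w\,d\mu_R+\int\log\frac{h_P}{h_R}\,d\mu_R\leq\log\frac{\abs{P}}{\abs{R}}.
\end{equation}
Theorem~\ref{thm:LSX} now yields \eqref{eq:dual}, and equality in \eqref{eq:dual} forces equality in that theorem.

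Conversely, suppose that the bodies are related. Then $\mu_R=\mu_P$, so $wh_P/h_R=\abs{P}/\abs{R}$ almost everywhere with respect to $\mu_R$. Hence \eqref{eq:Jensen} is an equality, as is the inequality in Theorem~\ref{thm:LSX}.
\end{proof}

For finite measures with densities $p$ and $q$ relative to a common measure, their geometric mean has density $p^{1-t}q^t$. It does not depend on the common measure.

\begin{corollary}[Logarithmic Kneser--S\"uss inequality]\label{cor:KS}
Let $P,Q,R$ be convex bodies and $0<t<1$. Then
\[
  S_R\leq S_P^{1-t}S_Q^{t}\quad\Longrightarrow\quad\abs{R}\leq\abs{P}^{1-t}\abs{Q}^t .
\]
\end{corollary}

\begin{proof}
Let $w_P$ and $w_Q$ be the densities in Proposition~\ref{prop:dual} for the pairs $(R,P)$ and $(R,Q)$. The hypothesis gives $(1-t)\log w_P+t\log w_Q\geq0$ almost everywhere with respect to $\mu_R$. Integrate, and apply \eqref{eq:dual} to each term.
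\end{proof}

\section{Faces of every dimension}

In this section, we apply Proposition~\ref{prop:dual} inside the faces of $R$. We then derive the inequality for mixed volumes and a sharp reverse form of Minkowski's second inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $2\leq k\leq n$, and condition on $F_n,\ldots,F_k$. This determines $P_k$. Both $F_k$ and $P_k$ lie in translates of the $k$-dimensional linear space $L$ parallel to $F_k$. We claim that
\begin{equation}\label{eq:step}
  \E\bigl[\log w_{k-1}\mid F_n,\ldots,F_k\bigr]\leq\frac{k-1}{k}\log w_k .
\end{equation}

Suppose first that $\abs{P_k}_k=0$. Then $\abs{P_k^u}_{k-1}>0$ for at most two unit vectors $u\in L$. Since $F_k$ has at least three facets, each selected with positive probability, both sides of \eqref{eq:step} equal $-\infty$.

Otherwise, $P_k$ is a translate of a convex body in $L$. The conditional law of $u_k$ is $\mu_{F_k}$, computed in $L$. At a facet normal $u$ of $F_k$, the density of $S_{P_k}$ with respect to $S_{F_k}$ is $\abs{P_k^u}_{k-1}/\abs{F_k^u}_{k-1}$. Therefore, \eqref{eq:step} is Proposition~\ref{prop:dual} in $L$. Taking expectations proves $G_{k-1}\leq G_k$.

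If $G_k=G_n$ for some $k<n$, then $G_{n-1}=G_n$. Thus \eqref{eq:dual} is an equality, and $R$ and $P$ are related.

Conversely, let $R=\sum R_\alpha$ and $P=\sum a_\alpha R_\alpha+z$ be related. Taking the face in a given direction commutes with Minkowski sums and positive dilations. Along every flag, we therefore have
\[
  F_k=\sum_\alpha R_{\alpha,k},\qquad P_k=\sum_\alpha a_\alpha R_{\alpha,k}+z,
\]
where $R_{\alpha,k}$ is a face of $R_\alpha$. After translation into $L$, these two bodies are related. Hence \eqref{eq:step} is an equality for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We first extend \eqref{eq:face-hypothesis} to the $j$-faces. Suppose that $j>k$, and let $F$ be a $j$-face. Apply Theorem~\ref{thm:main} to the pairs $(F(R),F(P))$ and $(F(R),F(Q))$ in the space parallel to $F(R)$. Both applications use the same random flag. If $w_k^P$ and $w_k^Q$ denote the two face ratios, then
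\[
  (1-t)\log\frac{\abs{F(P)}_j}{\abs{F(R)}_j}+t\log\frac{\abs{F(Q)}_j}{\abs{F(R)}_j}
  \geq\frac jk\,\E\bigl[(1-t)\log w_k^P+t\log w_k^Q\bigr]\geq0 .
\]

When $\mathcal C$ consists of polytopes, Lemma~\ref{lem:positive} and H\"older's inequality now give
\[
  \MV(R[j],\mathcal C)
  \leq\sum_F\kappa_F\abs{F(P)}_j^{1-t}\abs{F(Q)}_j^{t}
  \leq\MV(P[j],\mathcal C)^{1-t}\MV(Q[j],\mathcal C)^t .
\]
The general case follows from the continuity of mixed volumes.
\end{proof}

\begin{corollary}\label{cor:reverse}
Let $P$ and $R$ be full-dimensional polytopes with the same normal fan, and put
\[
  V_r=\frac{\MV(P[r],R[n-r])}{\abs{R}},\qquad
  \rho_k=\frac{\MV(P_k,F_k[k-1])}{\abs{F_k}_k}.
\]
Then, for $1\leq k<n$,
\[
  V_1^2-V_2\leq\frac{k}{n-k}\Var(\rho_k).
\]
Equality holds whenever $P$ and $R$ are related.
\end{corollary}

\begin{proof}
Consider the pair $(R,R+sP)$ for $s>0$. Its face ratios are polynomials in $s$ of the form $w_k=1+ks\rho_k+O(s^2)$. By Lemma~\ref{lem:arithmetic}, $\E w_k=\sum_r\binom kr s^rV_r$. In particular, $\E\rho_k=V_1$, and
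\[
  \log G_k=sV_1+\frac{s^2}2\Bigl((k-1)V_2-kV_1^2-k\Var(\rho_k)\Bigr)+O(s^3).
\]
This expansion also holds for $k=n$, with $\Var(\rho_n)=0$. Comparing the quadratic terms in $G_k\leq G_n$ proves the inequality. If $R$ and $P$ are related, then so are $R$ and $R+sP$, and the two expansions agree.
\end{proof}

\begin{remark}\label{rem:boxes}
Let $R=[-1,1]^n$ and $P=\prod_i[-a_i,a_i]$. Then $w_k=\prod_{i\in I}a_i$, where $I$ is a uniformly distributed $k$-element set, and $G_k=G_n$. Unless all $a_i$ coincide, every power mean of $w_k$ of positive order exceeds $G_n^k$ when $k<n$. Thus the geometric mean in Theorem~\ref{thm:main} cannot be replaced by such a power mean.

Now take $a=(s,s^{-1},1,\ldots,1)$ with $s\neq1$, and obtain $Q$ from $P$ by exchanging the first two coordinates. The Wulff shape of $\sqrt{h_Ph_Q}$ lies in $R$. For $1\leq j<n$, the $j$th intrinsic volume of $R$ is strictly smaller than the common value for $P$ and $Q$. Hence the inequality in terms of support functions does not extend to intrinsic volumes, whereas the inequality in terms of faces does.
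\end{remark}

\section{Admissible origins}

In this section, we study the origins at which a fixed polytope satisfies the logarithmic Minkowski inequality. We keep the notation $u_i$, $a_i$, and $h_i(o)$ from the introduction, and set
\[
  \mu_i(o)=\frac{h_i(o)a_i}{n\abs{R}},\qquad
  P(q)=\bigcap_{i\in J}\{x\in\R^n:\ip{x}{u_i}\leq q_i\}.
\]
For each $o\in R$, the numbers $\mu_i(o)$ form a probability vector.

\begin{definition}
The set $\mathcal O(R)$ of \emph{admissible origins} consists of all $o\in R$ such that
\begin{equation}\label{eq:admissible}
  \sum_{i\in J}\mu_i(o)\log\frac{\abs{Q^{u_i}}}{a_i}\leq\frac{n-1}{n}\log\frac{\abs{Q}}{\abs{R}}
\end{equation}
for every polytope $Q$ whose facet normals are exactly the $u_i$.
\end{definition}

\begin{theorem}\label{thm:origins}
The set $\mathcal O(R)$ is closed and convex, and it contains $c(R)$. A point $o\in\inte R$ is admissible if and only if, for every full-dimensional $P(q)$, there is $z\in\inte P(q)$ such that
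\begin{equation}\label{eq:primal}
  \sum_{i\in J}\mu_i(o)\log\frac{q_i-\ip{z}{u_i}}{h_i(o)}\geq\frac1n\log\frac{\abs{P(q)}}{\abs{R}}.
\end{equation}
\end{theorem}

\begin{proof}
For fixed $Q$, the left side of \eqref{eq:admissible} is affine in $o$. Hence $\mathcal O(R)$ is closed and convex. It contains $c(R)$ by Proposition~\ref{prop:dual}.

Assume the condition \eqref{eq:primal}. Given $Q$, take $q_i=h_Q(u_i)$, choose a corresponding $z$, and write $p_i=q_i-\ip{z}{u_i}$. Then
\[
  \sum_{i\in J}\mu_i(o)\frac{\abs{Q^{u_i}}}{a_i}\,\frac{p_i}{h_i(o)}=\frac{\abs{Q}}{\abs{R}}.
\]
Jensen's inequality and \eqref{eq:primal} yield \eqref{eq:admissible}.

Conversely, let $o$ be admissible and let $P(q)$ be full dimensional. The left side of \eqref{eq:primal} tends to $-\infty$ as $z$ approaches $\partial P(q)$, so it has an interior maximizer $z$. With $p_i=q_i-\ip{z}{u_i}$, the critical point equation is
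\[
  \sum_{i\in J}\frac{\mu_i(o)}{p_i}\,u_i=0 .
\]
By Minkowski's existence theorem, there is a polytope $Q$ with facet normals $u_i$ and facet areas $n\mu_i(o)/p_i$. Minkowski's first inequality gives
\[
  \abs{Q}^{\frac{n-1}n}\abs{P(q)}^{\frac1n}\leq\MV(Q[n-1],P(q))
  \leq\frac1n\sum_{i\in J}p_i\abs{Q^{u_i}}=1 .
\]
Since $\abs{Q^{u_i}}/a_i=h_i(o)/(p_i\abs{R})$, inequality \eqref{eq:admissible} implies
\[
  \sum_{i\in J}\mu_i(o)\log\frac{h_i(o)}{p_i}-\log\abs{R}
  \leq-\frac1n\log\abs{P(q)}-\frac{n-1}{n}\log\abs{R}.
\]
This is \eqref{eq:primal}.
\end{proof}

In the plane, further admissible origins can be found without Theorem~\ref{thm:LSX}.

\begin{proposition}\label{prop:plane}
Let $R$ be a polygon, and suppose that neither $v$ nor $-v$ is an edge normal, where $v$ is a unit vector. Then the midpoint of the vertices $R^v$ and $R^{-v}$ is admissible.
\end{proposition}

\begin{proof}
Let $e_i$ be the counterclockwise edge vectors of $R$. Split $J$ into $J_+$ and $J_-$ according to the sign of $\det(v,u_i)$. A polygon $Q$ with the same normals has edge vectors $s_ie_i$, where $s_i>0$.

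The segment joining $Q^v$ and $Q^{-v}$ divides $Q$ into two parts, one of which may be degenerate. Triangulate each part from an endpoint of this segment. Since the normals in each of $J_\pm$ lie in an open half-circle,
\[
  \frac{\abs{Q}}{\abs{R}}=\sum_{\{i,j\}}\pi_{ij}s_is_j,\qquad
  \pi_{ij}=\frac{\abs{\det(e_i,e_j)}}{2\abs{R}},
\]
where the sum runs over the pairs contained in $J_+$ or in $J_-$. Taking $Q=R$ shows that the $\pi_{ij}$ sum to one.

Let $x=R^v$, $y=R^{-v}$, and $o=(x+y)/2$. For fixed $i$, the edges on either side of $e_i$ in its chain lead to $x$ and $y$. Therefore,
\[
  \sum_j\pi_{ij}=\frac{a_i\bigl(h_i(x)+h_i(y)\bigr)}{2\abs{R}}=2\mu_i(o).
\]
Concavity of the logarithm now gives $\log(\abs{Q}/\abs{R})\geq2\sum_i\mu_i(o)\log s_i$, which is \eqref{eq:admissible} for $n=2$.
\end{proof}

\section{The spectrum as a function of the origin}

In this section, we prove Theorem~\ref{thm:spectrum}. The idea is to use the volume Hessian, which is independent of the origin, as the inner product.

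Let $V(q)=\abs{P(q)}$, and let $h=h(o)$ for some $o\in\inte R$. We use the following facts from \cite{Izm10} and \cite[Sec. 8]{HI26}, which hold whether or not $R$ is simple. Near $h$, every inequality defining $P(q)$ determines a facet, $V$ is of class $C^2$, and $\partial_iV$ is the area of the $i$th facet. The matrix $H=D^2V(h)$ has exactly one positive eigenvalue, and its kernel is
\[
  \ker H=\{(\ip{z}{u_i})_{i\in J}:z\in\R^n\}.
\]
With $\odot$ denoting the coordinatewise product, the Laplacian satisfies
\begin{equation}\label{eq:Laplacian}
  H(h\odot f)=a\odot\bigl((n-1)f-\Delta_of\bigr).
\end{equation}
By translation invariance of volume, $H$ does not depend on $o$.

Define
\[
  \mathcal W=\Bigl\{\phi\in\R^J:\sum_{i\in J}a_i\phi_i=0\Bigr\}\Big/\ker H,
  \qquad
  \mathsf Q_o(\phi)=\sum_{i\in J}\frac{h_i(o)}{a_i}(H\phi)_i^2 .
\]
The space $\mathcal W$ does not depend on $o$. The quadratic form $\mathsf Q_o$ is affine in $o$ and nonnegative for every $o\in R$.

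\begin{lemma}\label{lem:pencil}
The form $-H$ is an inner product on $\mathcal W$. For $o\in\inte R$, the eigenvalues of $\mathsf Q_o$ with respect to this inner product are $\gamma_1(o),\ldots,\gamma_{N-n-1}(o)$.
\end{lemma}

\begin{proof}
Choose eigenfunctions $f_r$ of $\Delta_o$ with eigenvalues $n-1+\gamma_r$, orthonormal with respect to the masses $m_i$. The condition $\sum a_i\phi_i=0$ says that $\phi/h$ is orthogonal to the constants. By \eqref{eq:Laplacian}, $\phi\in\ker H$ says that $\phi/h$ lies in the eigenspace of $n-1$. Hence the vectors $\phi_r=h\odot f_r$ form a basis of $\mathcal W$. Since $H\phi_r=-\gamma_r\,a\odot f_r$, we obtain
\[
  -H[\phi_r,\phi_s]=\gamma_r\delta_{rs},\qquad
  \mathsf Q_o(\phi_r,\phi_s)=\gamma_r^2\delta_{rs}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gap}
If $o\in\mathcal O(R)\cap\inte R$, then $\gamma_1(o)\geq1$.
\end{lemma}

\begin{proof}
Let $\sum a_i\phi_i=0$, and denote the facet areas of $P(h+s\phi)$ by $a_i(s)$. As $s\to0$,
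\[
  a_i(s)=a_i+s(H\phi)_i+o(s),\qquad
  V(h+s\phi)=\abs{R}+\frac{s^2}2H[\phi,\phi]+o(s^2).
\]
The identity $\sum_i(h_i+s\phi_i)a_i(s)=nV(h+s\phi)$ then gives
\[
  \sum_{i\in J}h_i\bigl(a_i(s)-a_i\bigr)=\frac{n-2}{2}s^2H[\phi,\phi]+o(s^2).
\]
Expanding the logarithm to second order, we find
\[
  \sum_{i\in J}h_ia_i\log\frac{a_i(s)}{a_i}
  =\frac{s^2}{2}\bigl((n-2)H[\phi,\phi]-\mathsf Q_o(\phi)\bigr)+o(s^2).
\]
By \eqref{eq:admissible}, the left side is at most
\[
  (n-1)\abs{R}\log\frac{V(h+s\phi)}{\abs{R}}=\frac{n-1}2s^2H[\phi,\phi]+o(s^2).
\]
Thus $\mathsf Q_o(\phi)\geq-H[\phi,\phi]$, and Lemma~\ref{lem:pencil} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
In a fixed $(-H)$-orthonormal basis of $\mathcal W$, the matrix of $\mathsf Q_o$ is symmetric and affine in $o$. By Lemma~\ref{lem:pencil}, its eigenvalues are the $\gamma_r(o)$. The sum of the $r$ smallest eigenvalues is the minimum of the traces over $r$-dimensional subspaces, and is therefore concave in $o$.

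Write $o=(1-s)c(R)+sb$, where $b\in\partial R$ and $s=\|o-c(R)\|_{R-c(R)}$. The centroid is admissible, so Lemma~\ref{lem:gap} gives $\mathsf Q_{c(R)}\geq-H$ on $\mathcal W$. Since $\mathsf Q_b\geq0$,
\[
  \mathsf Q_o=(1-s)\mathsf Q_{c(R)}+s\mathsf Q_b\geq(1-s)(-H).\qedhere
\]
\end{proof}

\begin{remark}
Not every origin is admissible. Let $R$ be the regular hexagon with center $0$ and inradius $1$. Then $\Delta_0$ is the Laplacian of the six-cycle, with eigenvalues $0,1,1,3,3,4$.

For $\phi\in\mathcal W$, write $H\phi/a=g_2+g_3$, where $g_2$ and $g_3$ are Fourier modes of frequencies two and three. Let $\ell_i=\ip{o}{u_i}$, and use the uniform probability measure on the six normals. Up to a common positive factor,
\[
  -H[\phi,\phi]=\tfrac12\|g_2\|^2+\tfrac13\|g_3\|^2,\qquad
  \mathsf Q_o(\phi)=\|g_2\|^2+\|g_3\|^2-2\ip{\ell g_3}{g_2}.
\]
The function $\ell g_3$ has frequency two and squared norm $\abs{o}^2\|g_3\|^2/2$. Hence $\gamma_1(o)$ is the smaller root of $(2-\gamma)(3-\gamma)=3\abs{o}^2$:
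\[
  \gamma_1(o)=\frac{5-\sqrt{1+12\abs{o}^2}}{2}.
\]
By Lemma~\ref{lem:gap}, no interior point with $\abs{o}^2>2/3$ is admissible.
\end{remark}

\begin{thebibliography}{BCPR23}

\bibitem[Bet92]{Bet92}
U. Betke, \emph{Mixed volumes of polytopes}, Arch. Math. \textbf{58} (1992).

\bibitem[BCPR23]{BCPR23}
C. Bianchini, A. Colesanti, D. Pagnini, and A. Roncoroni, \emph{On $p$-Brunn--Minkowski inequalities for intrinsic volumes, with $0\leq p<1$}, Math. Ann. \textbf{387} (2023).

\bibitem[BLYZ12]{BLYZ12}
K. J. B\"or\"oczky, E. Lutwak, D. Yang, and G. Zhang, \emph{The log-Brunn--Minkowski inequality}, Adv. Math. \textbf{231} (2012).

\bibitem[GN17]{GN17}
P. Guan and L. Ni, \emph{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[HI26]{HI26}
Y. Hu and M. N. Ivaki, \emph{Centro-affine spectral geometry of polytopes}, arXiv:2609.21670.

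\bibitem[Izm10]{Izm10}
I. Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. \textbf{178} (2010).

\bibitem[KM22]{KM22}
A. V. Kolesnikov and E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. \textbf{277} (2022).

\bibitem[LLSY26]{LLSY26}
Y. Liu, X. Lu, Q. Sun, and K. Yang, \emph{A proof of Dar's conjecture}, arXiv:2612.29265.

\bibitem[LSX26]{LSX26}
Y. Liu, Q. Sun, and G. Xiong, \emph{The centered logarithmic Brunn--Minkowski inequality}, arXiv:2610.10152.

\bibitem[MZW23]{MZW23}
L. Ma, C. Zeng, and Y. Wang, \emph{The log-Minkowski inequality of curvature entropy}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem[Mil25]{Mil25}
E. Milman, \emph{Centro-affine differential geometry and the log-Minkowski problem}, J. Eur. Math. Soc. \textbf{27} (2025), 709--772.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 23, 2026.

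\bibitem[Sch14]{Sch14}
R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem[XL16]{XL16}
D. Xi and G. Leng, \emph{Dar's conjecture and the log-Brunn--Minkowski inequality}, J. Differential Geom. \textbf{103} (2016).

\end{thebibliography}

\end{document}
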